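\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Nondegenerate exponential sums]{Nondegenerate exponential sums:\\
a short route from Deligne's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

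\begin{abstract}
We give a short proof of the theorem of Cluckers
[Trans.\ Amer.\ Math.\ Soc.\ \textbf{362} (2010), 3745--3756] on
nondegenerate exponential sums modulo $p^m$. It covers both the local
sums of the Denef--Sperber conjecture and the global sums of
quasi-homogeneous polynomials, over all local fields of large residue
characteristic, with a constant that depends only on the Newton
polyhedron. The only nonelementary input is Deligne's 1974 bound for
polynomials with smooth leading form. We reduce to that bound by
averaging over the translates of a generic polynomial map, which also
reproves the quasi-homogeneous version of an estimate of Katz.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Global sums}
To a nonzero $f\in\ZZ[x_1,\ldots,x_n]$ with $f(0)=0$ and a prime power
$p^m$ one attaches the mean value
$$
S_f(p^{-m})=p^{-mn}\sum_{x\in(\ZZ/p^m\ZZ)^n}\exp\big(2\pi i f(x)/p^m\big).
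$$
Let $(1/\sigma,\ldots,1/\sigma)$ be the point where the diagonal enters
the Newton polyhedron $\Delta_0(f)$, and let $\kappa$ be the
codimension of the smallest face through this point. Sharpening the
nondegenerate case of a conjecture of Igusa \cite{Igusa}, Denef and
Sperber \cite{DS} predicted that a homogeneous nondegenerate $f$
satisfies
$$
|S_f(p^{-m})|<c\,p^{-\sigma m}m^{\kappa-1}
$$
for all large $p$ and all $m\geq1$, with $c$ independent of both. They
obtained this when $\Delta_0(f)$ has no vertex in $\{0,1\}^n$. Cluckers
removed the restriction in \cite{Cduke} and reached all
quasi-homogeneous nondegenerate $f$ in \cite{C}.

\subsection{Local sums}
The local sum $T_g(p^{-m})$ is obtained from $S_g(p^{-m})$ by keeping
only the terms with $x\equiv0\bmod p$. For it, Denef and Sperber
expected the same bound for every nondegenerate $g$, with no
homogeneity assumption. This too was proved in \cite{DS} under the
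restriction on vertices, and in \cite{C} in general. The global and
local bounds together form Theorem 3.1 of \cite{C}, which we reprove
here.

\subsection{Earlier proofs}
The proof in \cite{C} has a combinatorial half and a finite field half.
The first treats two lattice sums for each face $\tau$, using a
counting lemma for cones \cite[Lemma 3.3]{DS} and an inequality
involving the invariant $\sigma$ of $\tau$ \cite[Theorem 4.1]{Cduke}.
The second starts from Katz's theorem on singular sums \cite{Katz} for
homogeneous polynomials and carries it from affine space to the torus.
It then compares $\sigma$ with the dimension of the critical locus, by
way of toric resolutions and \cite{Cimrn}, and finally makes
quasi-homogeneous polynomials homogeneous by adding variables.

Castryck and Nguyen \cite{CN} found a direct argument for the
comparison step. They also extended the global bound, for $m\geq2$,
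beyond the quasi-homogeneous case, taking the remaining steps from
\cite{C} and \cite{DS}. The simplest earlier proof known to us is that
of \cite{C} with their argument inserted. Later work on weighted sums
still uses the device of adding variables \cite[Section 6]{N} or the
estimates that come from it \cite{NY}.

We keep two arguments from this literature and give both in full: the
vanishing argument of \cite{DS} in Proposition \ref{boxes}, and the
argument of \cite{CN} in Lemma \ref{crit}. The other steps are replaced
by one lattice point count (Lemma \ref{lattice}) and one averaging
argument (Proposition \ref{average}). Katz's theorem, homogenization,
estimates on tori and the invariants $\sigma$ of the faces are not
needed.

\section{Notation and conventions}

\subsection{Integrals over local fields}\label{fields}
Let $R=\cO[1/N_0]\subset\CC$, where $\cO$ is the ring of integers of a
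number field and $N_0\geq1$. The letter $K$ stands for a nonarchimedean
local field, of either characteristic, which is an $R$-algebra. It has
valuation ring $\cO_K$, uniformizer $\pi$ and residue field $\FF_q$ of
characteristic $p$, and $|y|_K=q^{-\ord y}$. We assume $p\nmid N_0$, so
that $R$ maps to $\cO_K$. Let $\psi$ be any additive character of $K$
that is trivial on $\cO_K$ but not on $\pi^{-1}\cO_K$. Giving $\cO_K^n$
volume $1$, put
$$
S_f(y)=\int_{\cO_K^n}\psi(yf(x))\,|dx|,\qquad
T_g(y)=\int_{(\pi\cO_K)^n}\psi(yg(x))\,|dx|.
$$
The sums of the introduction are the case $K=\QQ_p$, $y=p^{-m}$.

If a finite system of polynomial equations and inequations over $R$ has
no complex solution, then for large $p$ it has none in
$\overline{\FF}_q$. This follows by clearing denominators in the
Nullstellensatz.

\subsection{Nondegenerate polynomials}\label{nondeg}
Write $\NN=\{0,1,\ldots\}$ and $\nu(k)=k_1+\cdots+k_n$. Let
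$P\in R[x_1,\ldots,x_n]$ be nonzero with $P(0)=0$, and let
$\Supp P\subset\NN^n$ be its set of exponents. Its Newton polyhedron is
$\Delta_0(P)=\conv(\Supp P)+\RR_{\geq0}^n$. Let $\sigma=\sigma(P)>0$ be
maximal with $(1/\sigma,\ldots,1/\sigma)\in\Delta_0(P)$. Let $F_0$ be
the face having this point in its relative interior, and put
$\kappa=\kappa(P)=n-\dim F_0$.

For $k\in\RR^n$ put
$$
N(k)=\min_{a\in\Supp P}k\cdot a,
$$
and let $P_k$ be the sum of the terms of $P$ at which the minimum is
attained. The finitely many $P_k$ with $k\in\RR_{>0}^n$ correspond to
the compact faces of $\Delta_0(P)$; we call them the \emph{face
polynomials} of $P$. One says that $P$ is \emph{nondegenerate} if no
face polynomial has a critical point in $(\CC^\times)^n$. One says that
$P$ is \emph{quasi-homogeneous}, with weights $b\in\ZZ_{>0}^n$ and
degree $d\geq1$, if $b\cdot a=d$ for all $a\in\Supp P$. We use two
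simple facts.
\begin{itemize}
\item[(i)] Face polynomials are quasi-homogeneous, since $k$ can be
taken integral. They are nondegenerate if $P$ is, since
$(P_k)_l=P_{k+\varepsilon l}$ for small $\varepsilon>0$.
\item[(ii)] If $P$ is quasi-homogeneous, then $P_k$ is a face
polynomial for every $k\in\RR^n$, since $P_k=P_{k+tb}$ for all real
$t$.
\end{itemize}

\subsection{The two cases}\label{cases}
Let $f,g\in R[x_1,\ldots,x_n]$ be nonzero and nondegenerate, with
$f(0)=g(0)=0$ and with $f$ quasi-homogeneous. To treat them together,
let $(P,E,\Lambda)$ denote either
$$
(f,\,S_f,\,\NN^n)\qquad\text{or}\qquad(g,\,T_g,\,\ZZ_{>0}^n).
$$
In both cases $P_k$ is a face polynomial for every $k\in\Lambda$. From
now on $N$, $\sigma$, $\kappa$ and $F_0$ refer to this $P$.

\section{The main result}

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{C}}]\label{main}
In both cases of \ref{cases} there is a constant $c$, determined by
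$\Delta_0(P)$, with the following property. For every $K$ of
sufficiently large residue characteristic, every $\psi$ as in
\ref{fields}, and every $y\in K$ with $m=-\ord y\geq1$,
$$
|E(y)|<c\,q^{-\lceil2\sigma m\rceil/2}\,m^{\kappa-1}
\leq c\,|y|_K^{-\sigma}\,|\ord y|^{\kappa-1}.
$$
\end{theorem}

The outer inequality is the theorem of Cluckers. The rounding of the
exponent comes with the method.

\subsection{}
The idea is as follows. We bound $E(y)$ by integrals over the boxes
$\prod_i\pi^{k_i}\cO_K$ with $N(k)\geq m-1$. A box with $N(k)\geq m$
contributes its volume $q^{-\nu(k)}$. On a box with $N(k)=m-1$ there is
cancellation, and it lets us replace $k$ in this bound by a nearby
half-integral point $k'$ with $N(k')\geq m$. So everything is dominated
by the sum of $q^{-\nu(k')}$ over the half-integral points with
$N(k')\geq m$.

\subsection{}
The paper \cite{C} has two further results, on possibly degenerate
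polynomials. Its Theorem 7.4, on finite field sums, is recovered in
Remark \ref{katz}. Its Theorem 3.2.1, on sums modulo $p$ and $p^2$,
combines that theorem with results of \cite{Cimrn} which we do not
revisit.

\section{A Denef--Sperber inequality for $S_f$ and $T_g$}

Fix $y$ with $m=-\ord y\geq1$. Then $\chi(\bar t)=\psi(y\pi^{m-1}t)$,
for $t\in\cO_K$ with residue $\bar t$, defines a nontrivial additive
character of $\FF_q$. For $k\in\Lambda$, let $B_k$ be the integral of
$\psi(yP(x))$ over the box $\prod_i\pi^{k_i}\cO_K$.

\begin{prop}\label{boxes}
If $p$ is large in terms of $P$, then
\begin{equation}\label{e:boxes}
|E(y)|\leq2^n\sum_{k\in\Lambda,\ N(k)\geq m-1}|B_k|.
\end{equation}
Here $B_k=q^{-\nu(k)}$ if $N(k)\geq m$, and
\begin{equation}\label{e:border}
B_k=q^{-\nu(k)}\cdot q^{-n}\sum_{x\in\FF_q^n}\chi(P_k(x))
\qquad\text{if }N(k)=m-1.
\end{equation}
\end{prop}

\begin{proof}
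The substitution $x_i=\pi^{k_i}u_i$ gives $|dx|=q^{-\nu(k)}|du|$ and
$P(x)=\pi^{N(k)}G(u)$, where $G\in\cO_K[u]$ is congruent to $P_k$
modulo $\pi$. Both formulas for $B_k$ follow.

We have $E(y)=\sum_{k\in\Lambda}U_k$, where $U_k$ is the integral over
the set on which $\ord x_i=k_i$ for all $i$, that is, over
$u\in(\cO_K^\times)^n$. Suppose that $r=m-N(k)\geq2$. For
$t\in\cO_K^n$, the shift $u\mapsto u+\pi^{r-1}t$ preserves
$(\cO_K^\times)^n$. Since $2(r-1)\geq r$, it multiplies the integrand
by $\chi(\bar t\cdot\grad P_k(\bar u))$. For large $p$ this gradient is
nonzero, by nondegeneracy and \ref{fields}. Averaging over $t$ gives
$U_k=0$.

For the remaining $k$, inclusion and exclusion gives
$$
U_k=\sum_{e\in\{0,1\}^n}(-1)^{\nu(e)}B_{k+e},
$$
where $k+e\in\Lambda$ and $N(k+e)\geq N(k)\geq m-1$. Each box occurs
for at most $2^n$ values of $k$, which proves \eqref{e:boxes}.
\end{proof}

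\section{A bound for a lattice sum}

As in the proof of \cite[Theorem 4.1]{Cduke}, we expand the diagonal
point along $F_0$. Choosing all coefficients positive makes the same
identity count the lattice points as well.

\begin{lem}\label{lattice}
There is a constant $c_0$, determined by $\Delta_0(P)$, such that for
all integers $M\geq1$ and all $q\geq2$,
$$
\sum_{v\in\NN^n,\ N(v)\geq M}q^{-\nu(v)/2}
\leq c_0\,q^{-\lceil\sigma M\rceil/2}M^{\kappa-1}.
$$
\end{lem}

\begin{proof}
Implied constants depend only on $\Delta_0(P)$. Write
$F_0=\conv(A)+\sum_{i\in I}\RR_{\geq0}e_i$, where $A\subset\Supp P$ is
the set of vertices of $F_0$ and the $e_i$ are standard basis vectors.
Since $(1/\sigma,\ldots,1/\sigma)$ is in the relative interior of
$F_0$,
$$
(1,\ldots,1)=\sum_{a\in A}\lambda_aa+\sum_{i\in I}\mu_ie_i
\qquad\text{with }\lambda_a,\mu_i>0,\quad\sum_a\lambda_a=\sigma.
$$
Hence
\begin{equation}\label{e:slack}
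\nu(v)-\sigma M=\sum_{a\in A}\lambda_a(a\cdot v-M)+\sum_{i\in I}\mu_iv_i.
\end{equation}
For $v$ in our sum, the integers $a\cdot v-M$ and $v_i$ are
nonnegative. Thus $\nu(v)=\lceil\sigma M\rceil+j$ with $j\in\NN$.

Fix $j$. By \eqref{e:slack}, each of the linear forms $a\cdot v$
($a\in A$) and $v_i$ ($i\in I$) can take only $O(j+1)$ values. The
affine hull of $F_0$ misses the origin, for otherwise $F_0$ would
contain diagonal points below $(1/\sigma,\ldots,1/\sigma)$. So these
forms have rank $\dim F_0+1=n-\kappa+1$. Choose that many independent
ones and complete them to a basis by $\kappa-1$ coordinates of $v$.
Each coordinate is at most $\nu(v)$, so it takes $O((j+1)M)$ values.
There are therefore $O((j+1)^nM^{\kappa-1})$ vectors $v$ for the given
$j$. The lemma follows because $\sum_j(j+1)^n2^{-j/2}$ converges.
\end{proof}

\section{A corollary of Deligne's bound}

In this section and the next, $\FF_q$ is any finite field of
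characteristic $p$ which is an $R$-algebra, and $\chi$ is any
nontrivial additive character of it. For a polynomial $h$ over $R$, let
$C_h\subset\CC^n$ be the zero set of $\grad h$. The empty set has
infinite codimension.

\begin{theorem}[{Deligne \cite[Th\'eor\`eme 8.4]{D}}]\label{deligne}
Let $Q\in\FF_q[u_1,\ldots,u_s]$ have degree $d$ prime to $p$. Suppose
that its homogeneous part of degree $d$ defines a smooth hypersurface
in $\PP^{s-1}$, that is, has no critical point in
$\overline{\FF}_q^{\,s}\setminus\{0\}$. Then
$$
\Big|\sum_{u\in\FF_q^s}\chi(Q(u))\Big|\leq(d-1)^sq^{s/2}.
$$
\end{theorem}

Apart from the value of the constant, the next estimate is due to Katz
\cite{Katz} for homogeneous $h$ and to Cluckers \cite[Theorem 7.4]{C}
in general. Passing from a singular variety to smooth linear sections
is a classical way to reach Deligne's theorems; see Hooley
\cite{Hooley}. Our observation is that a polynomial map adapted to the
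weights can play the part of the linear subspace. It need not be
injective, because we average over all its translates.

\begin{prop}\label{average}
Let $h\in R[x_1,\ldots,x_n]$ be nonzero and quasi-homogeneous with
weights $b$ and degree $d$. Let $s$ be an integer with
$1\leq s\leq\codim C_h$. Then for all large $p$,
$$
\Big|q^{-n}\sum_{x\in\FF_q^n}\chi(h(x))\Big|\leq(d-1)^sq^{-s/2}.
$$
\end{prop}

\begin{proof}
Let $V$ be the complex vector space of maps
$\phi=(\phi_1,\ldots,\phi_n)$ in which $\phi_i$ is a form of degree
$b_i$ in $u_1,\ldots,u_s$. Each $h\circ\phi$ is a form of degree $d$.
We claim that for generic $\phi$ it has no critical point $u\neq0$.

First fix $u=e_1$. The vectors $\xi_1=\phi(e_1)$ and
$\xi_j=(\partial\phi/\partial u_j)(e_1)$, for $2\leq j\leq s$, consist
of the coefficients of $u_1^{b_i}$ and $u_1^{b_i-1}u_j$ in the
$\phi_i$. So their entries are part of a coordinate system on $V$. The
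point $e_1$ is critical for $h\circ\phi$ exactly when
$$
h(\xi_1)=0\qquad\text{and}\qquad
\grad h(\xi_1)\cdot\xi_j=0\quad(2\leq j\leq s).
$$
The solutions with $\xi_1\in C_h$ have codimension at least $s$ in $V$,
by hypothesis. So do the others, since $\xi_1$ lies on a hypersurface
and then each of $\xi_2,\ldots,\xi_s$ lies on a hyperplane. By a linear
change of the variables $u$, the same count holds at every point of
$\PP^{s-1}$. The pairs $(\phi,[u])\in V\times\PP^{s-1}$ with $u$
critical thus form a variety of dimension at most
$(\dim V-s)+(s-1)<\dim V$. This proves the claim.

Integral points are Zariski dense in $V$, so we can fix such a $\phi$
with integer coefficients. For large $p$ we have $p\nmid d$, and by
\ref{fields} the form $h\circ\phi$ has no nonzero critical point over
$\overline{\FF}_q$. Since all $b_i$ are positive, for every
$x\in\FF_q^n$ we have
$$
h(x+\phi(u))=h(\phi(u))+(\text{terms of degree}<d\text{ in }u).
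$$
Finally, translation invariance of the sum over $x$ gives
$$
q^{-n}\sum_{x\in\FF_q^n}\chi(h(x))
=q^{-n}\sum_{x\in\FF_q^n}
\Big(q^{-s}\sum_{u\in\FF_q^s}\chi\big(h(x+\phi(u))\big)\Big),
$$
and Theorem \ref{deligne} bounds each inner mean by $(d-1)^sq^{-s/2}$.
\end{proof}

\begin{remark}\label{katz}
This remark is not needed for Theorem \ref{main}. Suppose $0\in C_h$
and put $\delta=\dim C_h$. Theorem 7.4 of \cite{C} says that the sums
of $\chi(h(x))$ over $\FF_q^n$ and over $(\FF_q^\times)^n$ are
$O(q^{(n+\delta)/2})$ for large $p$. The first assertion is Proposition
\ref{average} with $s=n-\delta$. For the second, let $h'$ be the
restriction of $h$ to a coordinate subspace of codimension $r$. Every
component of $C_{h'}$ is stable under weighted scaling, and so contains
$0$. The $r$ remaining partial derivatives of $h$ vanish at $0$ and cut
$C_{h'}$ down to a subset of $C_h$. Hence $\dim C_{h'}\leq\delta+r$.
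The sum over the subspace is then $O(q^{(n+\delta)/2})$, by the
proposition or, if $h'=0$, trivially. Inclusion and exclusion gives the
bound on $(\FF_q^\times)^n$.
\end{remark}

\section{Estimates for nondegenerate finite field sums}

The following lemma and its proof are those of Castryck and Nguyen
\cite[Lemma 2.5.1]{CN}. They state the conclusion as
$2\sigma(h)\leq\codim C_h$; we record the weight vector behind it.

\begin{lem}\label{crit}
Let $h$ be quasi-homogeneous and nondegenerate. There is a
$w\in\{0,1,2\}^n$ such that $w\cdot a\geq2$ for all $a\in\Supp h$ and
$\nu(w)\leq\codim C_h$.
\end{lem}

\begin{proof}
If $C_h$ is empty, take $w=(2,\ldots,2)$. Otherwise partition $C_h$
according to which coordinates vanish, and choose a piece $Z$ of
maximal dimension. Let $I$ index the coordinates that vanish on $Z$,
and let $z$ denote the others. Write
$$
h=G_0(z)+\sum_{j\in J}x_jG_j(z)
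+\big(\text{terms of degree}\geq2\text{ in }(x_i)_{i\in I}\big),
$$
with $J\subset I$ and $G_j\neq0$ for $j\in J$. Let $\one_I$ denote the
indicator vector of $I$. By \ref{nondeg}(ii), no $h_l$ with
$l\in\RR^n$ has a critical point in $(\CC^\times)^n$.

If $G_0\neq0$, then $G_0=h_l$ for $l=\one_I$, and any $(0,z)\in Z$
gives it the forbidden critical point $(1,\ldots,1,z)$. So $G_0=0$. It
follows that $w=\one_I+\one_J$ satisfies $w\cdot a\geq2$ on $\Supp h$,
and that $Z$ is the common zero set of the $G_j$, $j\in J$, in
$(\CC^\times)^{n-|I|}$.

The gradients of these $G_j$ are linearly independent at each $z\in Z$.
Indeed, suppose that $\sum_{j\in L}\lambda_j\grad G_j(z)=0$, with
$\emptyset\neq L\subset J$ and all $\lambda_j\neq0$. For
$l=2\cdot\one_I-\one_L$ we have $h_l=\sum_{j\in L}x_jG_j$. This
polynomial has a forbidden critical point, with coordinates $z$,
$x_j=\lambda_j$ for $j\in L$, and $x_i=1$ for $i\in I\setminus L$. By
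the Jacobian criterion, $Z$ therefore has codimension $|I|+|J|=\nu(w)$
in $\CC^n$, and so does $C_h$.
\end{proof}

Since $1\leq\nu(w)\leq2n$, Proposition \ref{average} with $s=\nu(w)$
gives the following.

\begin{cor}\label{finite}
Let $h$ and $w$ be as in Lemma \ref{crit}, and let $d$ be the degree of
$h$ for some choice of weights $b$. Then for all large $p$,
$$
\Big|q^{-n}\sum_{x\in\FF_q^n}\chi(h(x))\Big|\leq d^{2n}q^{-\nu(w)/2}.
$$
\end{cor}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For each compact face of $\Delta_0(P)$, fix a vector $b\in\ZZ_{>0}^n$
whose minimum on $\Delta_0(P)$ is attained exactly on that face. The
corresponding face polynomial has weights $b$ and degree $N(b)$. Let
$D$ be the largest of these degrees; it is determined by $\Delta_0(P)$.
Take $p$ so large that Proposition \ref{boxes} holds and that Corollary
\ref{finite} holds for each of the finitely many face polynomials, to
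which it applies by \ref{nondeg}(i).

We claim that for each $k\in\Lambda$ with $N(k)\geq m-1$ there is a
$v\in2k+\{0,1,2\}^n$ with
$$
N(v)\geq2m\qquad\text{and}\qquad|B_k|\leq D^{2n}q^{-\nu(v)/2}.
$$
If $N(k)\geq m$, take $v=2k$. If $N(k)=m-1$, take $v=2k+w$, where $w$
is given by Lemma \ref{crit} for $h=P_k$. The bound on $B_k$ follows
from \eqref{e:border} and Corollary \ref{finite}. An exponent $a$ of
$P_k$ satisfies $v\cdot a\geq2(m-1)+2$, and every other exponent $a$ of
$P$ already satisfies $k\cdot a\geq m$. So $N(v)\geq2m$, as claimed.

Each $v$ arises from at most $3^n$ vectors $k$. By \eqref{e:boxes} and
Lemma \ref{lattice} with $M=2m$,
$$
|E(y)|\leq6^nD^{2n}\sum_{v\in\NN^n,\ N(v)\geq2m}q^{-\nu(v)/2}
\leq6^nD^{2n}c_0\,(2m)^{\kappa-1}q^{-\lceil2\sigma m\rceil/2}.
$$
The theorem follows with $c=2^{\kappa}6^nD^{2n}c_0$, which depends only
on $\Delta_0(P)$.
\end{proof}

\end{document}
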